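\documentclass[aps,prd,floats,floatfix,amssymb,twocolumn,nofootinbib]{revtex4-2}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Nonperturbative detector response to tachyonic modes in relativistic stellar spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The curvature of a star can make a nonminimally coupled scalar field tachyonic. At leading order, the response of an Unruh-DeWitt detector to such a field grows exponentially in normalizable states, while a finite Lorentzian has been obtained with nonnormalizable resonant states. We determine the long-time response to all orders in the detector coupling, for static spherical stars of any compactness and for every field state with a tempered two-point function. An uncertainty argument shows that no coupling is strong enough to hold the instability back. The excitation probability then converges as the interaction time tends to infinity, and we find its exact dependence on the switch-off. At weak coupling we obtain the response with an error bound uniform in the interaction time. Its limit is independent of the field state and, for the slowest switch-off, is a Fermi-Dirac distribution with temperature $\gamma\Omega/\pi$, where $\gamma\Omega$ is the largest growth rate measured in the proper time of the detector.
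\end{abstract}

\maketitle

\section{Introduction}

A scalar field coupled to the curvature of a compact star may have modes with imaginary frequency. These tachyonic modes amplify the vacuum fluctuations exponentially~\cite{lima2010} and mark the onset of spontaneous scalarization~\cite{pani2011,doneva2024}. Each of them is an inverted harmonic oscillator, so the field has neither a ground state nor a preferred notion of particle~\cite{schroer1970,kang1996}. It is therefore natural to ask what a localized probe records.

Two answers have been given, both at leading order in the coupling $\lambda$ of an Unruh-DeWitt (UDW) detector. Kang~\cite{kang1996} and Landulfo {\it et al.}~\cite{landulfo2012} used normalizable states and found a response that grows exponentially with the interaction time, so that perturbation theory soon fails. Felipe and Pitelli~\cite{felipe2025} used the resonant states of a rigged Hilbert space instead. Felipe and Richartz~\cite{felipe2026} applied that method to a constant-density Newtonian star and obtained, for infinite interaction time, a finite sum of Lorentzians. Their states are not normalizable, and the growing solutions are excluded from the evolution. More recently, Felipe, Pitelli, and Dappiaggi~\cite{dappiaggi2026} showed, for a boundary-induced instability, that the unstable sector is needed for the canonical commutation relations, and constructed positive states, none of which is stationary.

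These works leave open the actual long-time response in a positive state. The usual nonperturbative methods do not reach it. Exact solutions for a two-level detector require a vanishing gap or an instantaneous interaction~\cite{landulfo2016,tjoa2022}, and the theory of the spin-boson model concerns Hamiltonians that are bounded below~\cite{deroeck2013,tjoa2024}.

Here we solve this problem for a gapped detector in circular motion around a relativistic star. We keep every mode of the field, as well as the reaction of the detector on it. Let $\Omega$ be the largest growth rate, and suppose that after a time $T$ the coupling is switched off at the rate $\Omega+\kappa$. We prove that the excitation probability has a limit as $T\to\infty$ for every $\lambda\neq0$. Its exact dependence on $\kappa$ is given in Eq.~\eqref{main1}. For small $\lambda$ the limit is
\begin{equation}\label{intro-main}
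\mathcal P_\infty=\frac12\left[1-\tanh\frac{\pi\Delta E}{2\gamma\Omega}\,\tanh\frac{\pi\Delta E}{2\gamma\kappa}\right]+\mathcal O(\lambda^{\alpha}),
\end{equation}
where $\Delta E$ is the gap, $\gamma$ is the redshift factor of the orbit, and $\alpha>0$ is explicit. Equation~\eqref{main2} gives the response for all finite $T$ with the same accuracy.

Several ingredients are known. That an amplified mode acts as a classical random amplitude goes back at least to Guth and Pi~\cite{guth1985}, and was discussed for stars in Ref.~\cite{landulfo2015}. The inverted oscillator was studied as a decohering environment in Ref.~\cite{blume2003}. Two-level systems in prescribed exponential and hyperbolic-secant pulses were solved by Demkov~\cite{demkov1964} and by Rosen and Zener~\cite{rosen1932}; see Ref.~\cite{vitanov1995} for asymmetric pulses. The hyperbolic functions in Eq.~\eqref{intro-main} come from those solutions. What we add is control of the fully quantum evolution over infinite times.

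Section~\ref{sec:background} specifies the geometry, and Sec.~\ref{sec:modes} isolates the dominant mode. In Sec.~\ref{sec:quantization} we construct the coupled dynamics and show that it has no trapped states. The response is derived in Sec.~\ref{sec:detector}, and Sec.~\ref{sec:conclusion} discusses its scope. Two auxiliary calculations are left to the appendices.

\section{Background geometry}\label{sec:background}

We set $c=\hbar=1$. The spacetime of a static spherical star has the line element
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{1-2Gm/r}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
where $N(r)$ and $m(r)$ solve Einstein's equations for a perfect fluid. We require only that the density $\rho$ and the pressure $p$ be bounded and vanish for $r>R_s$, and that $N$ and $1-2Gm/r$ be bounded away from zero. Outside the star, $N^2=1-2GM/r$. The Ricci scalar
\begin{equation}
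\mathcal R=8\pi G(\rho-3p)
\end{equation}
is then bounded and compactly supported. No weak-field expansion is made, and the equation of state is arbitrary.

The detector follows a timelike equatorial circle of radius $r_0>R_s$ with angular velocity $\widetilde\omega_0$, which may vanish. Its proper time is $t/\gamma$, where
\begin{equation}
\gamma=\left(1-2GM/r_0-r_0^2\widetilde\omega_0^2\right)^{-1/2}.
\end{equation}
On a geodesic, $\gamma=(1-3GM/r_0)^{-1/2}$.

\section{Field modes}\label{sec:modes}

The Klein-Gordon equation $\Box\phi-\xi\mathcal R\phi=0$ can be written as
\begin{equation}
\partial_t^2\phi+A\phi=0,\qquad A=A_0+\xi N^2\mathcal R .
\end{equation}
Here $A_0=-ND^i(ND_i)\geq0$, with $D_i$ the spatial covariant derivative. Both operators are self-adjoint on $\mathrm L^2(N^{-1}d\Sigma)$, where $d\Sigma$ is the proper volume element.

\subsection{Dominant tachyonic mode}

A bounded potential of compact support is a relatively compact perturbation of $A_0$, so the negative spectrum of $A$ is discrete. We assume that it is not empty. By the variational principle, this holds if $\xi\mathcal R<0$ in some open region and $|\xi|$ is large enough. The lowest eigenvalue $-\Omega^2$ is simple and has a positive normalized eigenfunction $F$~\cite{reed1978}, which is therefore spherically symmetric. The rest of the spectrum lies in $[-\Omega_1^2,\infty)$, where $\Omega_1<\Omega$ is the next growth rate, or zero if there is none.

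The smeared Cauchy data at $t=0$ obey $[\phi(f_1),\pi(f_2)]=i\langle f_1,f_2\rangle$, and
\begin{equation}\label{free}
\phi(t,f)=\phi\big(\cos(\sqrt A\,t)f\big)+\pi\Big(\frac{\sin(\sqrt A\,t)}{\sqrt A}f\Big).
\end{equation}
The growing and decaying amplitudes of the dominant mode are
\begin{equation}
B=\frac{\Omega\phi(F)+\pi(F)}{\sqrt{2\Omega}},\qquad
C=\frac{\Omega\phi(F)-\pi(F)}{\sqrt{2\Omega}}.
\end{equation}
They satisfy $[C,B]=i$ and are the operators $b^-$ and $b^+$ of Ref.~\cite{felipe2026}.

\subsection{Field along the orbit}

The detector has a smooth profile $f\geq0$, $f\neq0$, with compact support outside the star. The support may be arbitrarily small. Let $f_t$ be this profile rotated through the angle $\widetilde\omega_0t$. Since $\langle F,f_t\rangle=\langle F,f\rangle>0$, Eq.~\eqref{free} gives
\begin{equation}\label{split}
\begin{aligned}
\phi(t,f_t)&=\frac{\langle F,f\rangle}{\sqrt{2\Omega}}\,\Phi(t),\\
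\Phi(t)&=e^{\Omega t}B+\Phi_{\rm r}(t),\\
\Phi_{\rm r}(t)&=e^{-\Omega t}C+\Phi_\perp(t).
\end{aligned}
\end{equation}
The term $\Phi_\perp$ contains the oscillatory continuum and all other tachyonic modes. It commutes with $B$ and $C$.

To measure its size, let $\mathrm S$ be the Fr\'echet space of real functions for which all the norms
\begin{equation}
\|f\|_k=\sum_{j=0}^k\big\|(1+r/R_s)^k(R_s^2A)^jf\big\|
\end{equation}
are finite. By a {\it linear field} we mean $Z=\phi(f_1)+\pi(f_2)$ with $f_1,f_2\in\mathrm S$, and we write $|Z|_k=\|f_1\|_k+\Omega\|f_2\|_k$. Fix any $\nu$ with $\Omega_1/\Omega<\nu<1$. Appendix~\ref{app:bounds} shows that $F\in\mathrm S$, that $\Phi(t)$ is continuous in each norm, and that for $t,t'\geq0$
\begin{equation}\label{perp}
\begin{aligned}
|\Phi_\perp(t)|_k&\leq K_k\,e^{\nu\Omega t},\\
\big|[\Phi_\perp(t),\Phi_\perp(t')]\big|&\leq K e^{\nu\Omega|t-t'|},
\end{aligned}
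\end{equation}
with constants $K_k$ and $K$.

\section{Quantization of the coupled system}\label{sec:quantization}

\subsection{States of the field}

We take a state of the Weyl algebra of the linear fields in its Gelfand-Naimark-Segal representation, with Hilbert space $\mathcal H$ and cyclic unit vector $\Psi$. We assume that the fields exist as self-adjoint generators and that the equal-time two-point function is {\it tempered}: for some $k$ and all linear fields $Z$,
\begin{equation}\label{tempered}
\|Z\Psi\|\leq\text{const}\times|Z|_k .
\end{equation}
The state need not be pure, Gaussian, or symmetric. One example is the ground state of $A+m_0^2$ with $m_0>\Omega$. Another, by Hardy's inequality, is the ground state of the minimally coupled field. Squeezing or displacing the dominant mode preserves Eq.~\eqref{tempered}.

By the Stone-von Neumann theorem, $\mathcal H=\mathrm L^2(\mathbb R,db)\otimes\mathcal H_\perp$, with $B=b$, $C=i\partial_b$, and $\Phi_\perp$ acting on $\mathcal H_\perp$. The growing amplitude has the probability density $\varrho(b)=\|\Psi(b)\|^2$, and
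\begin{equation}\label{density}
\varrho(b)\leq\frac12\int|\varrho'|\,db\leq\|C\Psi\|.
\end{equation}

\subsection{Detector model and exact evolution}

The detector has levels $|{\downarrow}\rangle$ and $|{\uparrow}\rangle$, separated by the proper energy $\Delta E$, and couples to the field through $\lambda\sigma_x\phi(t,f_t)$ from $t=0$ onward. In the interaction picture of the field, evolution in $t$ is generated by
\begin{equation}\label{H}
H(t)=\frac\omega2\sigma_z+g\,\eta(t-T)\,\sigma_x\Phi(t),
\end{equation}
where
\begin{equation}
\omega=\frac{\Delta E}\gamma,\qquad g=\frac{\lambda\langle F,f\rangle}{\gamma\sqrt{2\Omega}}.
\end{equation}
Conjugation by $\sigma_z$ reverses the sign of $\lambda$, so we take $\lambda>0$.

The function $\eta$ ends the interaction after a time $T\geq0$, and it must fall faster than the field grows. We allow any continuously differentiable $\eta$ with $0<\eta\leq1$ and $\eta'/\eta$ bounded such that
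\begin{equation}\label{switch}
\lim_{u\to-\infty}\eta(u)=1,\qquad
\lim_{u\to\infty}e^{(\Omega+\kappa)u}\eta(u)=1
\end{equation}
for some $\kappa>0$. An example is $\eta(u)=[1+e^{(\Omega+\kappa)u}]^{-1}$. We also allow the step function $\eta(u)=\Theta(-u)$, to which we assign $\kappa=\infty$. It amounts to reading the detector at time $T$.

For the step function and the initial state $|{\downarrow}\rangle\otimes\Psi$, the leading-order excitation probability is
\begin{equation}\label{pert}
\begin{aligned}
\mathcal P^{(2)}&=g^2\Big\|\int_0^Te^{i\omega t}\Phi(t)\Psi\,dt\Big\|^2\\
&=g^2e^{2\Omega T}\left[\frac{\langle B^2\rangle}{\omega^2+\Omega^2}+o(1)\right]
\end{aligned}
\end{equation}
as $T\to\infty$, by Eq.~\eqref{perp}. This is the growth found in Ref.~\cite{landulfo2012}. The decaying term alone would give $g^2\langle C^2\rangle/(\omega^2+\Omega^2)$. The forward-time Lorentzian of this mode in Ref.~\cite{felipe2026} thus corresponds to $\langle C^2\rangle=1$ and $\langle B^2\rangle=0$. Positive states obey $\langle B^2\rangle\langle C^2\rangle\geq1/4$, so for them one must go beyond perturbation theory.

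From here until Sec.~\ref{sec:profile} we use units in which $\Omega=1$, restoring $\Omega$ in the main results. The letter $K$ denotes constants that may depend on the star, $\xi$, the orbit, $f$, $\omega$, $\eta$, $\nu$, and $\Psi$. They never depend on $g$, $T$, or the auxiliary parameters $s$, $\delta$, and $\Lambda$ introduced below.

For $\omega=0$ the propagator is a Weyl operator~\cite{landulfo2016},
\begin{equation}\label{U0}
\begin{aligned}
U_0(t,s)&=e^{i\vartheta}e^{-i\sigma_xX},\\
X&=g\int_s^t\eta(t'-T)\Phi(t')\,dt',
\end{aligned}
\end{equation}
where the real phase vanishes at $t=s$ and satisfies $i\partial_t\vartheta=\frac12[X,\partial_tX]$. The gap term is bounded. Hence the full unitary propagator is given, for every $g$, by the norm-convergent Dyson series
\begin{equation}\label{dyson}
\begin{aligned}
U(t,s)=\sum_{n\geq0}&\Big(\frac{\omega}{2i}\Big)^n\int_{s\leq s_1\leq\dots\leq s_n\leq t}d^ns\\
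&\times U_0(t,s_n)\sigma_z\cdots\sigma_zU_0(s_1,s).
\end{aligned}
\end{equation}
Let $\mathcal D\subset\mathbb C^2\otimes\mathcal H$ consist of the vectors that obey a bound of the form~\eqref{tempered}. Weyl operators preserve $\mathcal D$, so it is dense. Bounded functions of $B$ with bounded continuous derivative also preserve it. For a linear field $Z$, define the number
\begin{equation}
\beta_Z=g\int_s^t\eta(t'-T)\,\big|[Z,\Phi(t')]\big|\,dt'.
\end{equation}
The propagator has the following properties.
\begin{enumerate}
\item {\it Bounded displacement.} If the spectral support of $Z$ in $\psi$ lies in $J\subset\mathbb R$, then in $U(t,s)\psi$ it lies within distance $\beta_Z$ of $J$. Indeed, $U_0^\dagger ZU_0=Z+i\sigma_x[X,Z]$, while $\sigma_z$ commutes with $Z$. The displacements in each term of Eq.~\eqref{dyson} therefore add up to at most $\beta_Z$.

\item {\it Moment bound.} By property 1, the probability of $|Z|>x+\beta_Z$ in $U\psi$ is at most that of $|Z|>x$ in $\psi$. Thus
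\begin{equation}\label{moment}
\|ZU(t,s)\psi\|\leq\|Z\psi\|+\beta_Z\|\psi\|,
\end{equation}
and $U$ preserves $\mathcal D$.

\item {\it Schr\"odinger equation.} For $\psi\in\mathcal D$, $i\partial_tU\psi=HU\psi$. For $U_0$ this follows from the Weyl relations and $\|(e^{iZ}-1)\psi\|\leq\|Z\psi\|$. For $U$ it then follows from the product rule, since $U_0^\dagger U$ has a bounded generator and preserves $\mathcal D$.
\end{enumerate}
From $[C,B]=i$ and Eq.~\eqref{perp}, we have for $0\leq s\leq t\leq t'$
\begin{equation}\label{betas}
\begin{gathered}
\beta_B\leq g(e^{-s}-e^{-t}),\qquad\beta_C\leq ge^{t},\\
\beta_{\Phi_\perp(t')}\leq Kg\,e^{\nu t'}.
\end{gathered}
\end{equation}

For solutions in $\mathcal D$, Eqs.~\eqref{moment} and~\eqref{betas} bound $|\partial_t\langle\sigma_z\rangle|$ by a multiple of the integrable function
\begin{equation}
w(t)=g\,\eta(t-T)\,e^{t}.
\end{equation}
By density, $\langle\sigma_z\rangle$ therefore has a limit $\langle\sigma_z\rangle_{\rm out}$ as $t\to\infty$ for every initial vector. The exact excitation probability is
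\begin{equation}
\mathcal P(T)=\tfrac12\big(1+\langle\sigma_z\rangle_{\rm out}\big).
\end{equation}

\subsection{Absence of trapped states}

The detector exerts a force on the dominant mode, and a strong enough force might conceivably keep it near $B=0$ forever. We now exclude this. Let $U_\infty$ be the propagator for $\eta\equiv1$, and introduce the spectral projections
\begin{equation}
Q_t=\mathbf 1\big(|B|\leq2ge^{-t}\big),\qquad Q'_t=\mathbf 1\big(|C|\leq2ge^{t}\big).
\end{equation}
Dilations of $b$ are unitary, so $\theta_0=\|Q'_tQ_t\|$ does not depend on $t$. Moreover, $\theta_0<1$~\cite{landau1961}. To see this, note that $Q_0'Q_0$ is Hilbert-Schmidt on $\mathrm L^2(\mathbb R)$ and attains its norm. If the norm were 1, some nonzero function and its Fourier transform would both have compact support, which is impossible.

A vector supported in $|B|>2ge^{-s}$ at time $s$ is supported at any $t>s$ in $|B|\geq g(e^{-s}+e^{-t})>2ge^{-t}$, by property 1. The projections $U_\infty(t,0)^\dagger Q_tU_\infty(t,0)$ therefore decrease with $t$ and converge strongly to a projection $Q$. Suppose that $Q\psi=\psi$, and let $\psi(t)=U_\infty(t,0)\psi$. Then $Q_t\psi(t)=\psi(t)$ for all $t$. Applying property 1 to $C$, we find
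\begin{equation}
\begin{aligned}
\|\psi\|&\leq\|Q'_tQ_t\psi(t)\|+\|(1-Q_t')\psi(t)\|\\
&\leq\theta_0\|\psi\|+\|\mathbf 1(|C|>ge^t)\psi\|.
\end{aligned}
\end{equation}
The last term vanishes as $t\to\infty$, which forces $\psi=0$. Hence $Q=0$, that is,
\begin{equation}\label{escape}
\lim_{t\to\infty}\|Q_tU_\infty(t,0)\psi\|=0
\end{equation}
for every vector $\psi$ and every $g>0$. Uncertainty principles play a similar role in bounds on resonances of open chaotic systems~\cite{dyatlov2016}.

\section{Detector response to all orders}\label{sec:detector}

The dominant mode acts on the detector as a pulse $w(t)B\sigma_x$ that rises as $e^t$ and falls as $e^{-\kappa t}$. The rest of the field is negligible on the falling edge and, at weak coupling, on the rising edge. In between it can be exponentially large, but there we will show that the gap causes almost no transitions.

\subsection{Reduction to the edges of the pulse}

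Take $s\geq0$, $\delta>0$, and a vector $\psi_s\in\mathcal D$ with $\|\psi_s\|\leq1$, supported in $|B|\geq\delta+ge^{-s}$. We call $\psi(t)=U(t,s)\psi_s$ an {\it escaping solution}. By Eq.~\eqref{betas} it stays in $|B|\geq\delta$, and for $s\leq t\leq t'$
\begin{equation}\label{L}
\begin{gathered}
\|C\psi(t)\|\leq L+ge^t,\\
\|\Phi_\perp(t')\psi(t)\|+\|\Phi_{\rm r}(t')\psi(t)\|\leq Le^{\nu t'},
\end{gathered}
\end{equation}
with the finite, $T$-independent constant
\begin{equation}\label{Ldef}
L=K\Big[1+g+\|C\psi_s\|+\sup_{t\geq0}e^{-\nu t}\|\Phi_\perp(t)\psi_s\|\Big].
\end{equation}

Let $u_b(t',t)$ be the $2\times2$ propagator of $\frac\omega2\sigma_z+bw(t)\sigma_x$. Then $u_B$ is the evolution with $\Phi_{\rm r}$ omitted, and Duhamel's formula gives
\begin{equation}\label{duhamel}
\|\psi(t')-u_B(t',t)\psi(t)\|\leq L\int_t^{t'}w(v)\,e^{-(1-\nu)v}dv .
\end{equation}

For a threshold $\Lambda$ with $ge^s\leq\Lambda\leq ge^T$, we mark the two edges by
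\begin{equation}
t_1=\ln\frac\Lambda g,\qquad t_2=T+\frac1\kappa\ln\frac{ge^T}{\Lambda}.
\end{equation}
By Eq.~\eqref{switch}, $w$ agrees up to constant factors with $\min\{ge^t,ge^{T-\kappa(t-T)}\}$. On $[t_1,t_2]$ we thus have $w\geq\Lambda/K$ and $|\dot w|\leq Kw$, and
\begin{equation}\label{wbounds}
\int_{t_1}^{t_2}\frac{dt}{w}\leq\frac K\Lambda,\qquad\int_{t_2}^\infty w\,dt\leq K\Lambda .
\end{equation}
The same bounds hold for the step function, where $t_2=T$.

Between the edges we use an integration by parts modeled on the proof of the adiabatic theorem~\cite{kato1950}. Set $h(b)=1/b$ for $|b|\geq\delta$ and $h(b)=b(2\delta^2-b^2)/\delta^4$ otherwise, so that $|h|\leq2/\delta$ and $|h'|\leq2/\delta^2$. Define
\begin{equation}
\Gamma(t)=-\frac{i\omega}{4w(t)}\sigma_yh(B),\qquad H_0=H-\frac\omega2\sigma_z .
\end{equation}
Using $[\Phi_{\rm r},h(B)]=ie^{-t}h'(B)$, we find on $\mathcal D$
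\begin{equation}
[\Gamma,H_0]=-\frac\omega2\sigma_zBh-\frac\omega4e^{-t}\sigma_z\big(2h\Phi_{\rm r}+ie^{-t}h'\big).
\end{equation}
Since $Bh(B)\psi=\psi$, the first term cancels the gap term in the Schr\"odinger equation. What remains is
\begin{equation}
\begin{aligned}
(i\partial_t-H_0)&(1+\Gamma)\psi=\Big[i\dot\Gamma+\frac\omega2\Gamma\sigma_z\\
&-\frac\omega4e^{-t}\sigma_z\big(2h\Phi_{\rm r}+ie^{-t}h'\big)\Big]\psi .
\end{aligned}
\end{equation}
We integrate the norm of the right-hand side with Eqs.~\eqref{L} and~\eqref{wbounds}, and use $\|\Gamma\|\leq K/(\delta\Lambda)$ at the end points. This yields
\begin{equation}\label{adiabatic}
\begin{gathered}
\|\psi(t_2)-U_0(t_2,t_1)\psi(t_1)\|\leq K\mathcal E,\\
\mathcal E=\frac1{\delta\Lambda}+\frac L\delta e^{-(1-\nu)t_1}+\frac{e^{-2t_1}}{\delta^2}.
\end{gathered}
\end{equation}
The bound does not depend on the length of the interval.

By Eq.~\eqref{U0}, $U_0(t_2,t_1)\psi(t_1)$ equals $e^{-i\sigma_x(aB+Y)}\chi$ up to a scalar phase, where $\chi=e^{-i\sigma_xcC}\psi(t_1)$ and
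\begin{equation}\label{acY}
\begin{gathered}
a=\int_{t_1}^{t_2}w\,dt,\qquad c=\int_{t_1}^{t_2}we^{-2t}dt\leq ge^{-t_1},\\
Y=\int_{t_1}^{t_2}we^{-t}\Phi_\perp(t)\,dt .
\end{gathered}
\end{equation}

On the falling edge we use Eq.~\eqref{duhamel}. Define the unit vector $\mathbf n(b)$ by
\begin{equation}\label{ndef}
\mathbf n(b)\cdot\boldsymbol\sigma=\lim_{t\to\infty}u_b(t,t_2)^\dagger\sigma_zu_b(t,t_2).
\end{equation}
Because $\|\partial_bu_b(t,t_2)\|\leq\int_{t_2}^\infty w$, we have $|\mathbf n'|\leq K\Lambda$. Combining Eqs.~\eqref{duhamel} and~\eqref{adiabatic}, we obtain
\begin{equation}\label{master}
\begin{aligned}
\big|\langle\sigma_z\rangle_{\rm out}&-\langle\chi,n_x(B)\sigma_x\chi\rangle-I(\chi,Y)\big|\\
&\leq K\big(\mathcal E+L\Lambda e^{-(1-\nu)t_2}\big).
\end{aligned}
\end{equation}
The interference between the two eigenspaces of $\sigma_x$ is
\begin{equation}
\begin{aligned}
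I(\chi,Y)&=\langle\chi,V\chi\rangle,\\
V&=e^{2i\sigma_x(aB+Y)}\big[n_y(B)\sigma_y+n_z(B)\sigma_z\big].
\end{aligned}
\end{equation}

Now $Y$ acts only on $\mathcal H_\perp$. Hence $\partial_b(\sigma_xV)$ differs from $2iaV$ by an operator of norm at most $K\Lambda$. An integration by parts in $b$ gives $|\langle\chi,\partial_b(\sigma_xV)\chi\rangle|\leq2\|C\chi\|$, and $\|C\chi\|=\|C\psi(t_1)\|\leq L+\Lambda$. It follows that
\begin{equation}\label{interference}
|I(\chi,Y)|\leq K\,\frac{L+\Lambda}{a},
\end{equation}
however large $Y$ is. The same bound holds with $Y$ replaced by $0$, and with $\chi$ replaced by $\psi(t_1)$.

\subsection{Infinite interaction time at arbitrary coupling}

Fix any $g>0$ and any initial unit vector $\psi_{\rm in}$, which may be entangled. For the evolution with $\eta\equiv1$, define
\begin{equation}
S(t)=-\langle\sgn(B)\,\sigma_x\rangle_t .
\end{equation}
This is the population difference between the lower and upper levels of the dominant interaction $w(t)B\sigma_x$, which we call the dressed levels.

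Consider first an escaping solution with $\psi_s$ independent of $T$. Take $\Lambda$ so large that $ge^{-t_1}\leq\delta/2$. Then $U_0(t_2,t_1)$ commutes with $\sigma_x$ and displaces $B$ by too little to change its sign. Equation~\eqref{adiabatic}, applied to the step function with $T=t$, gives
\begin{equation}\label{cauchy}
|S(t)-S(t_1)|\leq K\mathcal E\qquad\text{for all }t\geq t_1 .
\end{equation}
Since $\mathcal E\to0$ as $\Lambda\to\infty$, the limit $\mathcal S=\lim_{t\to\infty}S(t)$ exists.

Next let $T\to\infty$ in Eq.~\eqref{master} at fixed $\Lambda$. Then $t_2\to\infty$ and $a\to\infty$, so the last error term and the interference both vanish. On bounded time intervals $U\to U_\infty$ strongly, by Duhamel's formula on $\mathcal D$. Therefore $\langle\chi,\sgn(B)\sigma_x\chi\rangle\to-S(t_1)$.

For finite $\kappa$, Eq.~\eqref{switch} implies $w(t_2+u)\to\Lambda e^{-\kappa u}$ in $\mathrm L^1(\mathbb R_+,du)$. Thus $n_x(b)$ tends to its value for a purely exponential edge, with an error $|b|\,o(1)$ that is harmless because $\|B\chi\|$ stays bounded. By Appendix~\ref{app:demkov}, that value is
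\begin{equation}\label{nx}
n_x(b)=\sgn(b)\tanh\frac{\pi\omega}{2\kappa}+\mathcal O\Big(\frac1{\Lambda|b|}\Big).
\end{equation}
For the step function $n_x=0$, which is the same formula with $\kappa=\infty$. As $\chi$ is supported in $|b|\geq\delta/2$, we arrive at
\begin{equation}
\limsup_{T\to\infty}\Big|\langle\sigma_z\rangle_{\rm out}+S(t_1)\tanh\frac{\pi\omega}{2\kappa}\Big|\leq K\mathcal E .
\end{equation}
Letting $\Lambda\to\infty$ shows that $\langle\sigma_z\rangle_{\rm out}\to-\mathcal S\tanh(\pi\omega/2\kappa)$.

We now return to $\psi_{\rm in}$. Given $\varepsilon>0$, Eq.~\eqref{escape} provides a time $s$ at which $\|Q_sU_\infty(s,0)\psi_{\rm in}\|<\varepsilon$. Approximating in $\mathcal D$ and applying a smooth cutoff in $b$, we find $\psi_s\in\mathcal D$ of norm at most 1, supported in $|B|\geq2ge^{-s}$, and within $2\varepsilon$ of $U_\infty(s,0)\psi_{\rm in}$. It defines an escaping solution with $\delta=ge^{-s}$. By unitarity, for all large $T$ the true solution stays within $3\varepsilon$ of it at every $t\geq s$. Since $\varepsilon$ is arbitrary, both limits exist for $\psi_{\rm in}$ as well and obey the same relation.

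This proves our first main result. {\it For every $\lambda\neq0$, every initial vector, and every admissible switching function,}
\begin{equation}\label{main1}
\mathcal P_\infty\equiv\lim_{T\to\infty}\mathcal P(T)=\frac12\left[1-\mathcal S\tanh\frac{\pi\Delta E}{2\gamma\kappa}\right],
\end{equation}
{\it where $\mathcal S\in[-1,1]$ does not depend on the switching function.} In particular, if the detector is simply read at time $T$, its excitation probability tends to exactly $1/2$.

\subsection{Weak coupling at all interaction times}

We now start from $|{\downarrow}\rangle\otimes\Psi$, take $g\leq1/2$, and choose
\begin{equation}
\alpha=\frac{1-\nu}7,\quad s=0,\quad\delta=g^{2\alpha},\quad\Lambda=g^{-3\alpha}.
\end{equation}
Let $0\leq\zeta\leq1$ be smooth, with $\zeta(x)=0$ for $|x|\leq2$ and $\zeta(x)=1$ for $|x|\geq3$. The vector $\psi_0=|{\downarrow}\rangle\otimes\zeta(B/\delta)\Psi$ defines an escaping solution, since $g\leq\delta$. By Eq.~\eqref{density}, it differs from the true initial vector by at most $(6\delta\|C\Psi\|)^{1/2}\leq Kg^\alpha$.

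Equation~\eqref{Ldef} gives $L\leq Kg^{-2\alpha}$. Moreover $e^{-t_1}\leq g$, so that $e^{-(1-\nu)t_1}\leq g^{7\alpha}$ and
\begin{equation}\label{sizes}
L\Lambda e^{-(1-\nu)t_1}\leq Kg^{2\alpha},\qquad\mathcal E\leq Kg^\alpha .
\end{equation}
We compare $\psi(t)$ with $\psi_{\rm cl}(t)=u_B(t,0)\psi_0$ in two cases.

If $T<t_1$, we apply Eq.~\eqref{duhamel} to the whole evolution. At all times,
\begin{equation}
\|\psi-\psi_{\rm cl}\|\leq KLge^{\nu T}\leq KL\Lambda e^{-(1-\nu)t_1}\leq Kg^{2\alpha}.
\end{equation}

If $T\geq t_1$, the same bound holds at time $t_1$, and $\|\chi-\psi(t_1)\|\leq c(L+\Lambda)\leq Kg^2$. Equation~\eqref{master} holds for $\psi$ with error $Kg^\alpha$. Its derivation also applies with $\Phi_{\rm r}=0$, so it holds for $\psi_{\rm cl}$ with $c=0$ and $Y=0$. The operators in it are bounded by 1. We may therefore replace $\chi$ by $\psi(t_1)$ in both versions, at a cost $Kg^{2\alpha}$. The only remaining difference is
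\begin{equation}
\Delta I=I(\psi(t_1),Y)-I(\psi(t_1),0).
\end{equation}
By Eqs.~\eqref{L} and~\eqref{acY},
\begin{equation}
|\Delta I|\leq2\|Y\psi(t_1)\|\leq2aLe^{-(1-\nu)t_1}\leq Kag^{5\alpha}.
\end{equation}
By Eq.~\eqref{interference}, also $|\Delta I|\leq Kg^{-3\alpha}/a$. The geometric mean of these two bounds is $Kg^\alpha$, whatever the value of $a$.

In both cases, then, $\psi$ and $\psi_{\rm cl}$ give the same $\langle\sigma_z\rangle_{\rm out}$ up to $Kg^\alpha$. Removing the cutoff $\zeta$ costs another $Kg^\alpha$. Starting the classical pulse at $t=-\infty$ instead of $t=0$ costs $Kg\|B\Psi\|$.

Let $P_\eta(z)$ be the probability of the transition $|{\downarrow}\rangle\to|{\uparrow}\rangle$ between $u=-\infty$ and $u=\infty$ for the $2\times2$ Hamiltonian $\frac\omega2\sigma_z+ze^{\Omega u}\eta(u)\sigma_x$. We have proved our second main result. {\it For every tempered state, every $0<\alpha<(1-\Omega_1/\Omega)/7$, and all $g\leq\Omega/2$,}
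\begin{equation}\label{main2}
\sup_{T\geq0}\left|\mathcal P(T)-\int db\,\varrho(b)P_\eta\big(gbe^{\Omega T}\big)\right|\leq K\Big(\frac g\Omega\Big)^{\alpha}.
\end{equation}

The same estimates determine $\mathcal S$. Since $ge^{-t_1}\leq\delta/2$, Eq.~\eqref{cauchy} gives $\mathcal S=S(t_1)+\mathcal O(g^\alpha)$, and to this accuracy $S(t_1)$ may be evaluated in $\psi_{\rm cl}$. Equation~\eqref{demkov} applies there with $x=\Lambda|b|\geq g^{-\alpha}$. Hence
\begin{equation}\label{main3}
\mathcal S=\tanh\frac{\pi\Delta E}{2\gamma\Omega}+\mathcal O(\lambda^\alpha).
\end{equation}
Inserting this into Eq.~\eqref{main1} proves Eq.~\eqref{intro-main}, with an error bound independent of the switching function.

\subsection{Spectral profile}\label{sec:profile}

The leading term of Eq.~\eqref{intro-main} does not involve the field state, the coupling, or the detector profile. The star enters only through $\Omega$, and the orbit only through $\gamma$. In particular, the Doppler-shifted peaks that modes with $\ell\neq0$ produce in Ref.~\cite{felipe2026} are absent from it. The leading term also carries no factor of the decaying mode function $F(r_0)$. In Eq.~\eqref{main2}, a smaller overlap $\langle F,f\rangle$ only delays the signal.

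The approach to this limit can be written in closed form for two switching functions. For the step function, Appendix~\ref{app:demkov} gives
\begin{equation}\label{bessel}
P_\eta(z)=\frac{\pi x\,|J_{1/2+i\mu}(x)|^2}{2\cosh\pi\mu},\quad x=\frac{|z|}\Omega,\quad\mu=\frac{\omega}{2\Omega}.
\end{equation}
The first term of its expansion in $z$ is $z^2/(\omega^2+\Omega^2)$, which reproduces Eq.~\eqref{pert}. The Lorentzian is thus the early-time form of the response.

For $\eta(u)=(1+e^{2\Omega u})^{-1}$, the pulse is $\frac z2\sech\Omega u$. The Rosen-Zener formula~\cite{rosen1932} states that in this case $P_\eta(z)=\sin^2(\pi z/2\Omega)\sech^2(\pi\omega/2\Omega)$. In a centered Gaussian state, Eq.~\eqref{main2} becomes
\begin{equation}\label{RZ}
\begin{aligned}
\mathcal P(T)={}&\frac12\left[1-\exp\Big(-\frac{\pi^2g^2\langle B^2\rangle}{2\Omega^2}e^{2\Omega T}\Big)\right]\\
&\times\sech^2\frac{\pi\Delta E}{2\gamma\Omega}+\mathcal O(\lambda^\alpha),
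\end{aligned}
\end{equation}
uniformly in $T$. Its limit agrees with Eq.~\eqref{intro-main} at $\kappa=\Omega$. This is an independent check, since the Rosen-Zener formula was not used in deriving Eq.~\eqref{intro-main}. The line has exponential wings, and its full width at half maximum is $(4/\pi)\ln(1+\sqrt2)\,\gamma\Omega$.

Finally, for $\Delta E>0$ and the slowest admissible switch-off,
\begin{equation}\label{FD}
\lim_{\kappa\to0^+}\mathcal P_\infty=\frac{1-\mathcal S}{2}=\frac1{e^{\pi\Delta E/\gamma\Omega}+1}+\mathcal O(\lambda^\alpha).
\end{equation}
This is a Fermi-Dirac distribution with temperature $\gamma\Omega/\pi$. It is also the late-time population of the upper dressed level when the coupling is left on. It should not be read as thermal equilibrium. The derivation holds for either sign of $\Delta E$, and it shows that an initially excited detector ends with the two populations interchanged.

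\section{Conclusions}\label{sec:conclusion}

We have shown that a UDW detector near an unstable relativistic star has a well-defined response after an infinite interaction time. This requires neither generalized states nor a restriction on the direction of time. The divergence in Eq.~\eqref{pert} comes from truncating the series in $\lambda$. For every tempered state, however strongly its growing amplitude is squeezed, the exact probability converges to Eq.~\eqref{main1}. At weak coupling the limit is the state-independent profile~\eqref{intro-main}. It is of order one, whereas the Lorentzian response of Ref.~\cite{felipe2026} is of order $\lambda^2$.

The results have limits. We have no closed form for $\mathcal S$ at strong coupling, and the exponent $\alpha$ has not been optimized. The error constants depend on the detector profile and on the state, so we make no claim about the pointlike limit or about infinitely squeezed states. The field is also treated as a linear test field. In a real star, backreaction eventually ends the growth~\cite{pani2011}, and the limit $T\to\infty$ is relevant only if the measurement saturates and ends before then. Equation~\eqref{main2} covers shorter measurements.

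Spherical symmetry served mainly to keep $\gamma$ and $\langle F,f_t\rangle$ constant. The arguments of Secs.~\ref{sec:quantization} and~\ref{sec:detector} apply to any bosonic system that satisfies Eqs.~\eqref{split}, \eqref{perp}, and~\eqref{tempered}, including laboratory systems with one dominant, nonoscillating unstable mode. They do not cover the oscillating instabilities of rotating stars, or a continuous band of unstable modes such as that of Ref.~\cite{dappiaggi2026}.

\section*{Data availability}
All results are analytical. No data or numerical computations were used.

\appendix

\section{Bounds on the remaining field sector}\label{app:bounds}

We set $\Omega=1$. Let $W(t)$ be either $\cos(\sqrt A\,t)$ or $\sin(\sqrt A\,t)/\sqrt A$, and let $W_F(t)=\cosh t$ or $\sinh t$ be its eigenvalue on $F$. With $\Pi$ the projection orthogonal to $F$, the spectral theorem gives
\begin{equation}\label{spectral}
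\|W(t)\Pi\|\leq(1+t)e^{\Omega_1t},\qquad t\geq0 .
\end{equation}
Up to a constant, $[\Phi_\perp(t),\Phi_\perp(t')]$ is a matrix element of the second choice of $W(|t-t'|)\Pi$ between $f_t$ and $f_{t'}$. This proves the second line of Eq.~\eqref{perp}.

For the first line we need the weighted norms of
\begin{equation}\label{identity}
W(t)\Pi A^jf_t=W(t)A^jf_t-(-1)^jW_F(t)\langle F,f\rangle F .
\end{equation}
Let $f$ be supported in $r\leq r_1$. Since $|dr/dt|\leq1$ along causal curves outside the star, finite propagation speed makes $W(t)A^jf_t$ vanish for $r>r_1+t$. Restricting Eq.~\eqref{identity} to that region, with $j=0$ and $W$ the cosine, and using Eq.~\eqref{spectral}, we obtain
\begin{equation}
\|F\|_{r>r_1+t}\leq K(1+t)e^{-(1-\Omega_1)t}.
\end{equation}
Summation over shells of unit thickness then gives
\begin{equation}\label{tail}
\|(1+r/R_s)^kF\|_{r>r_1+t}\leq K_k(1+t)^{k+1}e^{-(1-\Omega_1)t}.
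\end{equation}
In particular, $F\in\mathrm S$.

For $r\leq r_1+t$ the weight is at most $K_k(1+t)^k$, and we bound the left-hand side of Eq.~\eqref{identity} with Eq.~\eqref{spectral}. For $r>r_1+t$ only the last term survives, and we use Eq.~\eqref{tail}. Altogether,
\begin{equation}
\|W(t)\Pi f_t\|_k\leq K_k(1+t)^{k+1}e^{\Omega_1t},
\end{equation}
which implies the first line of Eq.~\eqref{perp} because $\nu>\Omega_1$. Continuity in $t$ follows because each $W(t)A^jf_t$ is continuous in $\mathrm L^2$ and has locally uniformly bounded support.

\section{Two-level system on an exponential edge}\label{app:demkov}

For completeness we rederive the part of Demkov's solution~\cite{demkov1964} used in the text. Consider $\frac\omega2\sigma_z+ze^{qt}\sigma_x$ with $z,q>0$. In terms of $x=ze^{qt}/q$ and $\mu=\omega/2q$, the amplitudes satisfy
\begin{equation}
i\frac{dc_\uparrow}{dx}=\frac\mu xc_\uparrow+c_\downarrow,\qquad
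i\frac{dc_\downarrow}{dx}=-\frac\mu xc_\downarrow+c_\uparrow .
\end{equation}
By the Bessel recurrence relations~\cite{olver2010}, a solution with $c_\uparrow\to0$ as $t\to-\infty$ is
\begin{equation}
\begin{pmatrix}c_\downarrow\\ c_\uparrow\end{pmatrix}
=\sqrt{\frac{\pi x}{2\cosh\pi\mu}}
\begin{pmatrix}J_{-1/2+i\mu}(x)\\ -iJ_{1/2+i\mu}(x)\end{pmatrix}.
\end{equation}
The large-argument expansion of the Bessel functions gives
\begin{equation}
\frac{c_\downarrow\pm c_\uparrow}{\sqrt2}=\frac{e^{\mp ix}e^{\mp\pi\mu/2}}{\sqrt{2\cosh\pi\mu}}+\mathcal O(1/x).
\end{equation}
The conserved norm is therefore 1, and $|c_\uparrow|^2$ with $q=\Omega$ is Eq.~\eqref{bessel}. The two combinations above are the amplitudes for $\sigma_x=\pm1$. Including $z<0$ by conjugation with $\sigma_z$, with $x=|z|e^{qt}/q$, we find
\begin{equation}\label{demkov}
\langle\sigma_x\rangle=-\sgn(z)\tanh\frac{\pi\omega}{2q}+\mathcal O(1/x).
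\end{equation}

For the falling edge $b\Lambda e^{-\kappa u}$, $u\geq0$, Eq.~\eqref{ndef} says that the solution ending in $|{\downarrow}\rangle$ has Bloch vector $-\mathbf n(b)$ at $u=0$. The Hamiltonian is real. Complex conjugation combined with $u\to-u$ therefore maps this solution to the one above, with $q=\kappa$ and $z=b\Lambda$, and leaves $\langle\sigma_x\rangle$ unchanged. Equation~\eqref{demkov} at $t=0$ then gives Eq.~\eqref{nx}.

\begin{thebibliography}{99}

\bibitem{lima2010} W.~C.~C. Lima, G.~E.~A. Matsas, and D.~A.~T. Vanzella, Phys. Rev. Lett. {\bf 105}, 151102 (2010).

\bibitem{pani2011} P. Pani, V. Cardoso, E. Berti, J. Read, and M. Salgado, Phys. Rev. D {\bf 83}, 081501 (2011).

\bibitem{doneva2024} D.~D. Doneva, F.~M. Ramazano\u{g}lu, H.~O. Silva, T.~P. Sotiriou, and S.~S. Yazadjiev, Rev. Mod. Phys. {\bf 96}, 015004 (2024).

\bibitem{schroer1970} B. Schroer and J.~A. Swieca, Phys. Rev. D {\bf 2}, 2938 (1970).

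\bibitem{kang1996} G. Kang, {\it Quantization of scalar field in the presence of imaginary frequency modes}, arXiv:hep-th/9603166.

\bibitem{landulfo2012} A.~G.~S. Landulfo, W.~C.~C. Lima, G.~E.~A. Matsas, and D.~A.~T. Vanzella, {\it Particle creation due to tachyonic instability in relativistic stars}, arXiv:1204.3654.

\bibitem{felipe2025} B.~S. Felipe and J.~P.~M. Pitelli, {\it Unstable mode and the Unruh-DeWitt detector}, arXiv:2508.20993.

\bibitem{felipe2026} B.~S. Felipe and M. Richartz, {\it Tachyonic modes as a resonant system in weakly curved stellar spacetimes}, arXiv:2607.19474.

\bibitem{dappiaggi2026} B.~S. Felipe, J.~P.~M. Pitelli, and C. Dappiaggi, {\it Robin-Hadamard states for unstable field in half-Minkowski spacetime}, arXiv:2611.34369.

\bibitem{landulfo2016} A.~G.~S. Landulfo, Phys. Rev. D {\bf 93}, 104019 (2016).

\bibitem{tjoa2022} E. Tjoa, {\it Non-perturbative simple-generated interactions with a quantum field for arbitrary Gaussian states}, arXiv:2207.01141.

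\bibitem{deroeck2013} W. De Roeck, M. Griesemer, and A. Kupiainen, {\it Asymptotic completeness for the massless spin-boson model}, arXiv:1301.2357.

\bibitem{tjoa2024} E. Tjoa and F. Gray, {\it The Unruh-DeWitt model and its joint interacting Hilbert space}, arXiv:2402.05795.

\bibitem{guth1985} A.~H. Guth and S.-Y. Pi, Phys. Rev. D {\bf 32}, 1899 (1985).

\bibitem{landulfo2015} A.~G.~S. Landulfo, W.~C.~C. Lima, G.~E.~A. Matsas, and D.~A.~T. Vanzella, Phys. Rev. D {\bf 91}, 024011 (2015).

\bibitem{blume2003} R. Blume-Kohout and W.~H. Zurek, Phys. Rev. A {\bf 68}, 032104 (2003).

\bibitem{demkov1964} Yu.~N. Demkov, Sov. Phys. JETP {\bf 18}, 138 (1964).

\bibitem{rosen1932} N. Rosen and C. Zener, Phys. Rev. {\bf 40}, 502 (1932).

\bibitem{vitanov1995} N.~V. Vitanov and P.~L. Knight, J. Phys. B {\bf 28}, 1905 (1995).

\bibitem{reed1978} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, New York, 1978), Secs.~XIII.4 and XIII.12.

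\bibitem{landau1961} H.~J. Landau and H.~O. Pollak, Bell Syst. Tech. J. {\bf 40}, 65 (1961).

\bibitem{dyatlov2016} S. Dyatlov and J. Zahl, Geom. Funct. Anal. {\bf 26}, 1011 (2016).

\bibitem{kato1950} T. Kato, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).

\bibitem{olver2010} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, eds., {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, Cambridge, 2010), Secs.~10.6 and 10.17.

\end{thebibliography}

\end{document}
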